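\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\di}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\oT}{\omega^{\mathcal{T}}}

\begin{document}

\noindent{\LARGE\bfseries A short proof of the absence of secular growths in perturbative QFT\par}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} \ \
When an interaction is switched on and then kept constant, the perturbative coefficients of an expectation value can be unbounded in time. Galanda, Pinamonti and Sangaletti proved that this does not happen, at any order, if the interaction is confined to a compact region of space and the truncated functions of the background state are integrable in all time variables but one, uniformly in the remaining one. We give a simpler proof of their theorem under the same hypotheses. The original argument expands nested commutators over subsets, splits each product into truncated functions and matches the disconnected terms in pairs. We replace these three steps by differentiating the identity $\omega(uBu^{-1})=\partial_s\log\omega(ue^{sB}u^{-1})|_{s=0}$, which is an algebraic form of the normalisation of the Schwinger--Keldysh generating functional. The same computation shows that the integrability hypothesis is inherited, order by order, by the interacting dynamics.

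\section{Introduction}
Predictions of an interacting quantum field theory are usually extracted from the first few terms of a formal power series. The term of order $N$ involves $N$ integrations over the time $t$ elapsed since the interaction was switched on, so it may be as large as $t^N$. Such \textit{secular growths} make the truncated series useless at late times, and one would like to have conditions which exclude them at all orders.

For $C^*$-dynamical systems, the decay in time of truncated functions is a classical tool in the study of local perturbations, see \cite{HKT74,BKR78} and Section 5.4.2 of \cite{BR97}. In perturbative algebraic quantum field theory, Fredenhagen and Lindner \cite{FL14} constructed the cocycle which relates the free and the interacting dynamics. Drago, Faldino and Pinamonti \cite{DFP18} used it to prove return to equilibrium for massive scalar fields with spatially compact interactions. States out of equilibrium were treated by Galanda, Pinamonti and Sangaletti. Their main result, Theorem 3.4 of \cite{GPS23}, excludes secular growths whenever the truncated functions of the state are \textit{secularly bounded} (Definition \ref{def:sb} below). The state need not be quasifree or invariant under time translations.

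The purpose of this paper is to simplify the proof of that theorem. The difficulty is that the hypothesis concerns truncated functions, while the perturbative series contains full expectation values of nested commutators. The proof in \cite{GPS23}, which is the only one we know of, passes from the latter to the former in three steps. The commutator is written as a signed sum of ordered products indexed by subsets. Each product is decomposed according to the cluster which contains the observable. Finally, the disconnected contributions are cancelled by a sign-reversing pairing, which moves the smallest index outside that cluster from one side of the observable to the other. We reach the same relation with the chain rule: a nested commutator is a derivative of a conjugation, a truncated function is a derivative of a logarithm, and the two generating series are linked by $\omega(1)=1$. No disconnected term appears, so none has to be cancelled.

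The device is borrowed from the closed time path formalism of Schwinger and Keldysh \cite{Sch61,Kel64}. There one doubles the sources, generates connected functions by $\log Z[J_1,J_2]$, and uses $Z[J,J]=1$; see \cite{CSHY85} and Section II of \cite{WH02} for the relation with retarded commutators. The connectedness of retarded functions is also familiar in diagrammatic form, see e.g.\ \cite{HKL19}. Our contribution is to observe that a version of this device with finitely many formal sources, valid in any unital algebra, does all the combinatorial work in the theorem of \cite{GPS23}.

After a look at the lowest orders, we fix the setting in Section \ref{se:setting}. The theorem is stated and proved in Section \ref{se:main}. Section \ref{se:application}, which is not needed for the theorem, applies the same computation to the truncated functions of the interacting theory. No result of \cite{GPS23} is used.

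\subsection{A simple example - the lowest orders}
Let $K$ be the generator of the perturbation and $A$ an observable. At first order one integrates over $t_1\in[0,t]$ the difference between
\[
\omega\big(\tau_{t_1}(K)\tau_t(A)\big)=\oT\big(\tau_{t_1}(K)\otimes\tau_t(A)\big)+\omega(\tau_{t_1}(K))\,\omega(\tau_t(A))
\]
and the same expression with the two factors exchanged. For a stationary state the last term integrates to $t\,\omega(K)\omega(A)$, however fast the truncated functions decay. It drops out only in the commutator. At second order there are four products and sixteen disconnected terms, and their number increases faster than exponentially with the order. This is why we avoid expanding the commutators into products.

\section{Perturbative dynamics and truncated functions in the algebraic setting}\label{se:setting}

\subsection{Free and interacting dynamics}
We adopt the notation of \cite{GPS23}. Let $\A$ be the unital {\bf $*$-algebra} of a free real scalar, complex scalar or Dirac field on Minkowski spacetime $\mathbb{M}=\mathbb{R}\times\Sigma$, Wick polynomials included, and let $\tau_t$ be its {\bf free dynamics}. A {\bf state} is a positive linear functional $\omega$ on $\A$ with $\omega(1)=1$. It acts on formal power series coefficient by coefficient. The {\bf interaction} is
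\begin{equation}\label{eq:V}
V=\lambda\int_{\mathbb{M}}\chi(t)h(\mathbf{x})\mathcal{L}_I(x)\,\di^4x ,
\end{equation}
where $h\in\mathcal{C}_0^\infty(\Sigma)$, the smooth function $\chi$ vanishes for $t<-2\epsilon$ and equals $1$ for $t\geq-\epsilon$, and $\mathcal{L}_I$ is even in the Dirac fields.

After the switch-on, the {\bf interacting dynamics} is $\tau^V_t(A)=U_V(t)\tau_t(A)U_V(t)^{-1}$. Here $U_V$ is the unitary cocycle of \cite{FL14}, which satisfies
\begin{equation}\label{eq:cocycle}
U_V(t+s)=U_V(t)\,\tau_t(U_V(s)),\qquad
-i\,\dot U_V(0)=K\coloneqq-R_V\Big(\lambda\int_{\mathbb{M}}\dot\chi(t)h(\mathbf{x})\mathcal{L}_I(x)\,\di^4x\Big),
\end{equation}
with $R_V$ the Bogoliubov map. All we need to know about the generator is that
\[
K=\sum_{m\geq1}\lambda^mK_m,\qquad K_m\in\A\ \text{ even in the Dirac fields}.
\]
The compact support of $h$ enters only through the fact that $K_m\in\A$.

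As in \cite{GPS23}, time integrals are understood to commute with products and with the state. The contribution of order $N$ in $K$ to $\omega(\tau_t^V(A))$ is then, for every $A\in\A$, the Dyson term
\begin{equation}\label{eq:dyson}
\omega^{(N)}(\tau^V_t(A))=i^N\int_0^t\di t_N\int_0^{t_N}\di t_{N-1}\cdots\int_0^{t_2}\di t_1\;
\omega\big([\tau_{t_1}(K),[\dots,[\tau_{t_N}(K),\tau_t(A)]\dots]]\big),
\end{equation}
with $\omega^{(0)}(\tau^V_t(A))=\omega(\tau_t(A))$. Its derivation is recalled in Appendix \ref{app:dyson}. We use the same expansion for negative $t$. Since $K$ is a formal power series in $\lambda$, so is \eqref{eq:dyson}, and bounds on it refer to its coefficients.

\subsection{Truncated functions}
The {\bf truncated functions} of $\omega$ are determined recursively by
\begin{equation}\label{eq:recursion}
\omega(A_1\cdots A_n)=\sum_{P}\prod_{I\in P}\oT\Big(\bigotimes_{i\in I}A_i\Big),
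\end{equation}
where $P$ runs over the partitions of $\{1,\dots,n\}$ and each block is taken in increasing order. We use the equivalent classical definition by a logarithm, see e.g.\ \cite{Kub62}. To a list $A_1,\dots,A_n$ associate the formal power series in commuting variables
\[
L(s_1,\dots,s_n)\coloneqq\log\omega\big(e^{s_1A_1}\cdots e^{s_nA_n}\big).
\]
It is well defined because the argument of the logarithm has constant term $1$. Then, writing $\partial_I=\prod_{i\in I}\partial_{s_i}$,
\begin{equation}\label{eq:log}
\oT\Big(\bigotimes_{i\in I}A_i\Big)=\partial_IL(0),\qquad\emptyset\neq I\subset\{1,\dots,n\}.
\end{equation}
Indeed, $\partial_IL(0)$ does not change if the entries with $i\notin I$ are deleted from the list. Moreover, the product rule gives $\partial_{s_1}\cdots\partial_{s_n}e^L=e^L\sum_P\prod_{I\in P}\partial_IL$, which at $s=0$ says that the numbers $\partial_IL(0)$ solve \eqref{eq:recursion}. The same argument applies when the $A_i$ are formal power series in further variables.

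\begin{rem}\label{rem:dirac}
For Dirac fields one inserts in \eqref{eq:recursion} the sign of the permutation of the odd entries. This sign is $+1$ when at most one entry is odd. The next section only needs truncated functions whose entries are translates of the even elements $K_m$ and of a single $A$. Hence both conventions give the same functions there, for arbitrary $A$.
\end{rem}

\section{Absence of secular growths}\label{se:main}
The hypothesis on the state is expressed through the following notion, which is Definition 3.1 of \cite{GPS23}.

\begin{defn}\label{def:sb}
A function $f$ on $\mathbb{R}^n$ is \textbf{secularly bounded} if, whenever one variable is fixed, it is integrable in the others, and
\[
\|f\|\coloneqq\max_{1\leq j\leq n}\ \sup_{t_j\in\mathbb{R}}\ \int_{\mathbb{R}^{n-1}}|f(t_1,\dots,t_n)|\prod_{i\neq j}\di t_i<\infty .
\]
For $n=1$ this means that $f$ is bounded.
\end{defn}

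We can now state the theorem of Galanda, Pinamonti and Sangaletti, with the constants made explicit.

\begin{thm}\label{thm:main}
Let $V$ and $K$ be as in \eqref{eq:V} and \eqref{eq:cocycle}. Suppose that $\omega$ is a state on $\A$ for which all the functions
\begin{equation}\label{eq:f}
f_{A_1\dots A_n}(t_1,\dots,t_n)\coloneqq\oT\big(\tau_{t_1}(A_1)\otimes\dots\otimes\tau_{t_n}(A_n)\big),\qquad n\geq1,\quad A_i\in\A,
\end{equation}
are secularly bounded. Then $\omega^{(N)}(\tau_t^V(A))$ is bounded uniformly in $t$, for every $A\in\A$ and every $N\geq0$.

More precisely, let $c(A_1,\dots,A_n)$ be the maximum of $\|f_{A_{\pi(1)}\dots A_{\pi(n)}}\|$ over all permutations $\pi$. Then, for all $t$, the modulus of the coefficient of $\lambda^M$ in $\omega^{(N)}(\tau_t^V(A))$ is at most
\begin{equation}\label{eq:constant}
2^N\sum_{\substack{m_1+\dots+m_N=M\\ m_j\geq1}}c(A,K_{m_1},\dots,K_{m_N}).
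\end{equation}
\end{thm}

\begin{proof}
Let $B_0,\dots,B_N\in\A$. With formal variables $x=(x_1,\dots,x_N)$, $y=(y_1,\dots,y_N)$ and $s$, set
\[
u(x)\coloneqq e^{x_1B_1}\cdots e^{x_NB_N},\qquad
W(x,s,y)\coloneqq\log\omega\big(u(x)\,e^{sB_0}\,u(y)^{-1}\big).
\]
Since $\omega(u(x)u(x)^{-1})=1$, we have
\begin{equation}\label{eq:key}
\omega\big(u(x)B_0u(x)^{-1}\big)=(\partial_sW)(x,0,x).
\end{equation}
Apply $\partial_{x_1}\cdots\partial_{x_N}$ at $x=0$. On the left, conjugation by $e^{x_jB_j}$ becomes $[B_j,\,\cdot\,]$. Using the chain rule on the right, we get
\begin{equation}\label{eq:chain}
\omega\big([B_1,[\dots,[B_N,B_0]\dots]]\big)=(\partial_{x_1}+\partial_{y_1})\cdots(\partial_{x_N}+\partial_{y_N})\,\partial_sW\,\Big|_{x=y=0,\ s=0}.
\end{equation}
Now $W$ is the series $L$ of the list $B_1,\dots,B_N,B_0,-B_N,\dots,-B_1$. By \eqref{eq:log}, the right hand side of \eqref{eq:chain} is therefore a sum of $2^N$ terms $\pm\oT(B_{\pi(0)}\otimes\dots\otimes B_{\pi(N)})$, with signs and permutations $\pi$ independent of the $B_j$.

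Choose $B_0=\tau_t(A)$ and $B_j=\tau_{t_j}(K_{m_j})$ for $j\geq1$. Each term is then, up to its sign, one of the functions \eqref{eq:f}. Hence, for every $t$,
\[
\int_{\mathbb{R}^N}\big|\omega\big([\tau_{t_1}(K_{m_1}),[\dots,[\tau_{t_N}(K_{m_N}),\tau_t(A)]\dots]]\big)\big|\,\di t_1\cdots\di t_N
\leq2^N\,c(A,K_{m_1},\dots,K_{m_N}).
\]
Inserting $K=\sum_m\lambda^mK_m$ in \eqref{eq:dyson} gives \eqref{eq:constant}.
\end{proof}

\begin{rem}
The sum \eqref{eq:constant} is empty for $N>M$. Thus $\omega(\tau_t^V(A))$ is also bounded in time at each order in $\lambda$. By linearity this extends to $A\in\A[[\lambda]]$, and so to products of interacting fields $R_V(F)$. If $K$ is truncated at a finite order and $\lambda$ is given a numerical value, then $K\in\A$ and the proof yields $|\omega^{(N)}(\tau^V_t(A))|\leq2^Nc(A,K,\dots,K)$.
\end{rem}

\begin{rem}
Once multiplied out, \eqref{eq:chain} is the relation obtained in \cite{GPS23} by pairwise cancellation, and the final integration is the same as there. Sufficient conditions for a quasifree state to satisfy the hypothesis are given in Corollary 3.5 and Theorem 3.6 of that paper. They are separate results, which we neither use nor reprove.
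\end{rem}

\section{Application to the interacting truncated functions}\label{se:application}
Conjugation commutes with the exponential. For this reason the above computation can be carried out inside any entry of a truncated function, and the hypothesis of Theorem \ref{thm:main} passes from the free to the interacting dynamics. The absence of secular growths is the case $n=1$ of the following statement.

\begin{prop}
Under the hypotheses of Theorem \ref{thm:main}, let $A_1,\dots,A_n\in\A[[\lambda]]$ be even in the Dirac fields. Then the coefficient of each power of $\lambda$ in
\[
f^V_{A_1\dots A_n}(t_1,\dots,t_n)\coloneqq\oT\big(\tau^V_{t_1}(A_1)\otimes\dots\otimes\tau^V_{t_n}(A_n)\big)
\]
is secularly bounded.
\end{prop}

\begin{proof}
Take $B_0,\dots,B_N$ and $u$ as in the previous proof. Let $X=X_1\otimes\dots\otimes X_p$ and $Y=Y_1\otimes\dots\otimes Y_q$ have entries in $\A$, with $p,q\geq0$, and set
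\[
\widetilde W\coloneqq\log\omega\big(e^{a_1X_1}\cdots e^{a_pX_p}\;u(x)\,e^{sB_0}\,u(y)^{-1}\;e^{b_1Y_1}\cdots e^{b_qY_q}\big).
\]
Since $u(x)e^{sB_0}u(x)^{-1}=\exp\big(s\,u(x)B_0u(x)^{-1}\big)$, formula \eqref{eq:log} gives the following extension of \eqref{eq:key}:
\[
\oT\big(X\otimes u(x)B_0u(x)^{-1}\otimes Y\big)
=\partial_{a_1}\cdots\partial_{a_p}\,\partial_s\,\partial_{b_1}\cdots\partial_{b_q}\widetilde W\,\Big|_{a=0,\ s=0,\ b=0,\ y=x}.
\]
Differentiate in $x$ as in \eqref{eq:chain} and use \eqref{eq:log} again. This shows that $\oT(X\otimes[B_1,[\dots,[B_N,B_0]\dots]]\otimes Y)$ is a sum of $2^N$ terms $\pm\oT(X\otimes B_{\pi(0)}\otimes\dots\otimes B_{\pi(N)}\otimes Y)$.

Now insert the expansion \eqref{eq:series} in the $n$ entries of $f^V_{A_1\dots A_n}$ and apply this rule to one entry after the other. Because $K$ has no constant term, a given power of $\lambda$ receives finitely many contributions. Each of them has modulus at most
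\[
\int_{\mathbb{R}^k}|f(t_1,\dots,t_n,r_1,\dots,r_k)|\,\di r_1\cdots\di r_k
\]
for some $k\geq0$, where $f$ is one of the functions \eqref{eq:f} up to the order of its variables. By Tonelli's theorem, the integral of this expression over all the $t_i$ but one is at most $\|f\|$.
\end{proof}

\appendix
\section{Perturbative expansion of the dynamics}\label{app:dyson}
Differentiating the cocycle relation \eqref{eq:cocycle} at $s=0$ gives $\dot U_V(t)=iU_V(t)\tau_t(K)$, and $U_V(0)=1$. Therefore $\gamma_t(B)\coloneqq U_V(t)BU_V(t)^{-1}$ satisfies
\[
\gamma_t(B)=B+i\int_0^t\gamma_r\big([\tau_r(K),B]\big)\,\di r .
\]
Each iteration of this equation raises the order in $\lambda$ of the remainder. Taking $B=\tau_t(A)$, we obtain the identity of formal power series
\begin{equation}\label{eq:series}
\tau_t^V(A)=\tau_t(A)+\sum_{N\geq1}i^N\int_0^t\di t_N\int_0^{t_N}\di t_{N-1}\cdots\int_0^{t_2}\di t_1\;
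[\tau_{t_1}(K),[\dots,[\tau_{t_N}(K),\tau_t(A)]\dots]] .
\end{equation}
The expectation value of its $N$-th term is \eqref{eq:dyson}.

\end{document}
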